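\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability and Instability of Large Charged Lovelock Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mode stability of static, asymptotically flat, charged black holes in Lovelock theory of any order in any dimension $D\geq5$, under tensor, vector and scalar perturbations. We determine exactly which theories have a critical size above which all such black holes are stable. A critical size exists if $D\leq6$ or if the leading higher-curvature coupling is positive. If $D\geq7$ and this coupling is negative, arbitrarily large near-extremal black holes are unstable, precisely in the scalar harmonics $2\leq\ell\leq(D-3)/2$, although they pass all the known high-multipole tests. For nonnegative couplings we determine the critical radius up to factors depending only on $D$. The proofs rest on a matrix identity, which also gives an explicit sufficient condition for stability at finite coupling.
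\end{abstract}

\maketitle

\section{Introduction}

In more than four dimensions, second order field equations do not single out Einstein gravity. They allow the higher-curvature terms found by Lovelock~\cite{Lovelock}, and the resulting theories have exact black hole solutions, neutral and charged~\cite{Wheeler}. It is natural to ask which of these black holes are stable.

After the work of Dotti and Gleiser on Einstein-Gauss-Bonnet theory~\cite{DG}, Takahashi and Soda analyzed tensor perturbations of neutral black holes in the third order theory~\cite{TS1}. They found an instability below a critical mass in eight dimensions, and conjectured an instability of small black holes in every dimension. They later proved this for the theory of maximal order with nonnegative couplings~\cite{TS2,TS3}. Their method shows that a background function $T(r)$ must satisfy
\begin{equation}
T'>0 ,\qquad 0\leq TT''\leq 2T'^2 \label{eik}
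\end{equation}
outside a stable black hole. These high-multipole conditions express hyperbolicity~\cite{RTW}, and the regions where they fail have been studied in detail~\cite{KZ,Gannouji}. Takahashi extended them to charged black holes and evaluated them numerically for $5\leq D\leq8$~\cite{T1,T2}. He also settled the tensor and vector sectors.

These works give no sufficient condition in the scalar sector, where the gravitational and electromagnetic perturbations are coupled. They therefore leave open whether black holes above some critical size are actually stable. Even in Einstein-Maxwell theory, the proof of Kodama and Ishibashi covers only $D=4,5$~\cite{KI}. The closest earlier results concern the Gauss-Bonnet term. Chen and Li found, in a $1/D$ expansion, that a negative coupling can destabilize charged black holes, whereas a positive one does so only together with a positive cosmological constant~\cite{ChenLi}. The de Sitter case was studied numerically in~\cite{CLS}. Alipour proved scalar stability along a line of six-dimensional anti-de Sitter solutions~\cite{Alipour}.

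In this paper we answer the question for every Lovelock theory without a cosmological constant. Let $c_2,\dots,c_k$ be the real higher-curvature couplings and $c_p$ the first nonzero one. For a black hole of horizon radius $r_H$, put $\epsilon=\sum_{j\geq2}|c_j|r_H^{2-2j}$. We prove the following statements.
\begin{enumerate}
\item[(A)] If $D=5,6$, or if $c_p>0$, all sufficiently large black holes are stable under all types of perturbation. The required size is independent of the charge, up to and including extremality.
\item[(B)] If $D\geq7$ and $c_p<0$, then for every sufficiently large $r_H$ the black holes close enough to extremality are unstable. The unstable harmonics are exactly the scalar ones with $2\leq\ell\leq(D-3)/2$. These black holes satisfy (\ref{eik}) strictly.
\item[(C)] Suppose all $c_j\geq0$, as in~\cite{TS1}. There is $\epsilon_0>0$, depending only on $D$, such that black holes of any charge are stable if $\epsilon\leq\epsilon_0$. Those close enough to extremality are unstable if $1+2\epsilon>\sqrt{D-3}$.
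\end{enumerate}
Our main tool is a matrix version of the S-deformation~\cite{KI,KT}. We find a deformation in closed form for which the remaining potential is diagonal and independent of $\ell$.

The paper is arranged as follows. Section~\ref{s2} describes the black holes. Section~\ref{s3} reduces the scalar perturbations to a compact master equation. Section~\ref{s4} derives the stability condition and proves (A)--(C). Section~\ref{s5} discusses the results and what remains open.

\section{Charged Lovelock Black Holes}
\label{s2}

We write $n=D-2$ and $N=D-3\geq2$. The field equations are the Maxwell equations and
\begin{equation}
-\sum_{j=1}^{k}\frac{a_j}{2^{j+1}}\,
\delta^{\nu\lambda_1\sigma_1\cdots\lambda_j\sigma_j}_{\mu\rho_1\kappa_1\cdots\rho_j\kappa_j}
R_{\lambda_1\sigma_1}{}^{\rho_1\kappa_1}\cdots R_{\lambda_j\sigma_j}{}^{\rho_j\kappa_j}
=F_{\mu\rho}F^{\nu\rho}-\frac14\delta_\mu^\nu F^2 ,
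\end{equation}
with $a_1=1$ and $2k\leq n+1$. Put $c_j=a_j\prod_{i=1}^{2j-2}(n-i)$ and $d_j=n+1-2j\geq0$. The static solution~\cite{Wheeler,T2} is
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad F^{tr}=\frac{e}{r^n},\qquad e^2=nNQ^2,\nonumber\\
f=1-r^2\psi,\qquad W(\psi)\equiv\sum_{j=1}^kc_j\psi^j=\frac{\mu}{r^{n+1}}-\frac{Q^2}{r^{2n}} . \label{W}
\end{gather}
We take the asymptotically flat branch, $\psi\to0^+$ at infinity.

A prime denotes $\partial_r$, and \emph{a dot denotes $r\partial_r$}. We define
\begin{equation}
T=r^N\partial_\psi W,\quad \tau=\frac{rT'}{T},\quad \nu=\frac{rT''}{T'},\quad
b=\dot f+2-2f,\quad s=\frac{2e^2}{r^NT}.
\end{equation}
Differentiating (\ref{W}) gives $Tb=(n+1)\mu-2nQ^2r^{-N}$. Hence
\begin{equation}
\dot b=s-\tau b,\qquad \dot s=-(N+\tau)s,\qquad \dot\tau=\tau(1-\tau+\nu). \label{bg}
\end{equation}

From now on we use units with $r_H=1$. The couplings become $\epsilon_j=c_jr_H^{2-2j}$, with $\epsilon_1=1$. We set
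\begin{equation}
x=r^{-N},\qquad g=1-x,\qquad Q^2=qQ_e^2,\qquad NQ_e^2=\sum_{j\geq1}d_j\epsilon_j .
\end{equation}
Then
\begin{equation}
r^{n+1}W=\sum_{j\geq1}\epsilon_j+qQ_e^2\,g,\qquad
T\dot f=r^{n+1}\sum_{j\geq1}d_j\epsilon_j\psi^j-NQ^2x . \label{mass}
\end{equation}
The black holes correspond to $0\leq q\leq1$, and $q=1$ is extremal.

We use these solutions in two regimes. In the first, all $\epsilon_j\geq0$. Then $T>0$. Also $Tb$ is positive at the horizon and nondecreasing, so $\dot\psi=-b/r^2<0$. Thus both $r^{n+1}W$ and $\sum d_j\epsilon_j\psi^j/W$ are nondecreasing in $r$. By (\ref{mass}), we obtain
\begin{equation}
T>0,\qquad 0<f<1,\qquad \dot f>0\qquad (r>1). \label{ext}
\end{equation}

In the second regime the signs are arbitrary, but $\epsilon$ is small. Call a function \emph{regular} if it is smooth in $(1/r,q,\epsilon_2,\dots,\epsilon_k)$ for $1/r,q\in[0,1]$ and small $\epsilon$. Taylor expansions of regular functions in the $\epsilon_j$ are uniform in $r$ and $q$. The implicit function theorem, applied to the first equation of (\ref{mass}), shows that $r^{n+1}\psi$ is regular and that $f$ decreases with $q$. Consequently $b/x$, $s/(qx^2)$, $(\tau-N)/x$ and $(\nu-N+1)/x$ are regular. At $q=1$, so are $f/g^2$ and $\dot f/(gx)$. For $\epsilon=0$ we have the Reissner-Nordstr\"om values
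\begin{gather}
f=g(1-qx),\qquad \tau=N,\qquad \nu=N-1,\nonumber\\
b=(n+1)(1+q)x-2nqx^2,\qquad s=2nNqx^2 . \label{RN}
\end{gather}

\section{Master Equation for Scalar Perturbations}
\label{s3}

We assume $T>0$ and $T'>0$ for $r\geq1$. Under these conditions the vector sector is stable, and the tensor sector is stable if and only if $T''\geq0$ for $r\geq1$. These facts follow from the identities (27) and (47) of~\cite{T2}, in which the couplings enter only through $f$ and $T$. It remains to treat the scalar sector.

Let $Y$ be a scalar harmonic of degree $\ell\geq2$, and put
\begin{equation}
\lambda=\frac{\ell(\ell+N)}{n},\qquad m=\lambda-1=\frac{(\ell-1)(\ell+n)}{n},\qquad a=2m+b .
\end{equation}
We fix the gauge completely by writing
\begin{equation}
\delta(ds^2)=\left(fH_0\,dt^2+2H_1\,dt\,dr+f^{-1}H\,dr^2+r^2K\,d\Omega_n^2\right)Y .
\end{equation}
Let ${\cal F}^{\mu\nu}$ be $\sqrt{-\det g_{\rho\sigma}}\,F^{\mu\nu}$ divided by the volume element of the unit sphere. The equations $\nabla_\nu F^{\mu\nu}=0$ are solved in terms of a function $A(t,r)$ by
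\begin{equation}
{\cal F}^{tr}=e(1+n\lambda AY),\qquad {\cal F}^{ti}=eA'D^iY,\qquad {\cal F}^{ri}=-e\,\partial_tA\,D^iY ,
\end{equation}
where $D_i$ is the derivative on the unit sphere. The equation $dF=0$ becomes
\begin{equation}
\frac{r^2}{f}\partial_t^2A=(f\dot A)^{\displaystyle\cdot}-Nf\dot A-n\lambda A+\frac12(nK+H_0-H). \label{max}
\end{equation}
The mixed $tt$ and $rr$ components of the perturbed stress tensor both equal $ne^2r^{-2n}(K/2-\lambda A)Y$. Its covariant $ri$ component is $-e^2r^{2-2n}A'D_iY$.

The linearized Lovelock tensor is given in~\cite{TS2,T2}. In our variables, the traceless $ij$ equation and the $tr$, $tt$, $rr$ and $ri$ equations are, in this order,
\begin{gather}
H_0=H+\nu K, \label{ij}\\
\lambda H_1=r\partial_t\Bigl[\dot K+\Bigl(1-\frac{\dot f}{2f}\Bigr)K-H\Bigr], \label{tr}\\
f\ddot K+\Bigl(f+\frac{\dot f}{2}\Bigr)\dot K-(fH)^{\displaystyle\cdot}-\lambda H=Z, \label{tt}\\
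-\frac{r^2}{f}\partial_t^2K+2r\partial_tH_1+\frac{\dot f}{2}\dot K-\dot fH-f\dot H_0+\lambda H_0=Z, \label{rr}\\
f\tau(H-\dot K)+\frac{\dot f}{2}(H+H_0)-fH_0+f\dot H_0-r\partial_tH_1=-fs\dot A, \label{ri}
\end{gather}
where $Z=\tau[mK+f(H-\dot K)]+s(K/2-\lambda A)$.

Takahashi reduced these equations to a symmetric two-component system~\cite{T2}. We need a factorized form of it, which we derive directly. Define $v_1$ and $v_2$ by
\begin{equation}
f(H-\dot K)=-a\Bigl(\lambda v_1+\frac K2\Bigr),\qquad v_2=v_1+A, \label{v}
\end{equation}
and put $\sigma=(2m\tau v_1+sv_2)/a$ and $y_i=f(\dot v_i+\sigma)+\lambda v_i$. Equation (\ref{tr}) gives $fH_1=r\partial_t(av_1+K)$. When we insert (\ref{v}) into (\ref{tt}) and use (\ref{bg}), all derivatives of $K$ cancel and leave $K=-2y_1$. Hence $H-\dot K=a(\dot v_1+\sigma)$.

The sum of (\ref{rr}) and (\ref{ri}) is
\begin{equation}
\frac{r^2a}{f}\partial_t^2v_1-\frac{\dot f}{2}(H-\dot K)+\frac a2H_0+2m\tau y_1+sy_2=0 . \label{sum}
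\end{equation}
With (\ref{ij}), this is the case $i=1$ of
\begin{equation}
\frac{r^2}{f}\partial_t^2v_i=\frac{(w_iy_i)^{\displaystyle\cdot}}{w_i}-\frac{2m\tau y_1+sy_2}{a}-\lambda(\dot v_i+\sigma+v_i). \label{vi}
\end{equation}
Here $w_1=2m\tau T$ and $w_2=sT$, so that $\dot w_1=(1+\nu)w_1$ and $\dot w_2=-Nw_2$. The difference between the cases $i=2$ and $i=1$ is (\ref{max}).

In terms of $X_i=\sqrt{w_i}\,v_i$, Eq.~(\ref{vi}) is the master equation
\begin{equation}
\frac{r^2}{f}\partial_t^2X+{\cal D}^\dagger f{\cal D}X+\lambda VX=0,\qquad {\cal D}=r\partial_r+\frac{V-1}{2}, \label{master}
\end{equation}
where the adjoint refers to the measure $dr/r$, and
\begin{equation}
V=\begin{pmatrix}-\nu&0\\0&n\end{pmatrix}+2\omega\omega^{\rm T},\qquad
\omega=\frac{1}{\sqrt a}\begin{pmatrix}\sqrt{2m\tau}\\ \sqrt s\end{pmatrix}. \label{V}
\end{equation}
For $Q=0$ the system decouples, and $X_2$ is a test Maxwell field.

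Conversely, every solution of (\ref{master}) solves all the linearized equations. To see this, apply the Bianchi identity to the residuals of the equations not yet imposed. Its $t$ component gives the $ti$ equation. If the mixed $rr$ residual is $RY$, then (\ref{sum}) fixes the $ri$ residual to be $-rR\,D_iY/(nf)$. The angular component of the identity then fixes the angular trace to be $[\dot R+(n+1)R]Y$. The $r$ component reduces to $aR=0$, so all residuals vanish.

For $\ell=1$ we have $m=0$, and (\ref{ij}) is absent. The equation for $X_2$ still holds, because $H_0-H$ cancels between (\ref{max}) and (\ref{sum}). The extra gauge freedom at $\ell=1$ shifts $A$ arbitrarily, so $X_2$ is the only degree of freedom. It is stable because $V_{22}>0$. Perturbations with $\ell=0$ only change $\mu$ and $Q$, by Birkhoff's theorem~\cite{Zegers}.

\section{Stability Analysis}
\label{s4}

As in~\cite{TS3,T2}, we call a black hole stable if $T'>0$ for $r\geq1$, so that there is no ghost, and all its master operators are nonnegative. In the scalar sector the second condition means that
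\begin{equation}
{\cal E}[X]=\int_1^\infty\left(f|{\cal D}X|^2+\lambda X\cdot VX\right)\frac{dr}{r}\geq0 \label{E}
\end{equation}
for all real, smooth, compactly supported $X$. In the tortoise coordinate, (\ref{master}) is a Schr\"odinger system for $\sqrt r\,X$ on the whole line. Its potential is bounded and vanishes at both ends. Thus (\ref{E}) fails exactly when there is a normalizable, exponentially growing mode.

Let $\Theta(r)$ be any symmetric $C^1$ matrix on $r>1$. Adding the total derivative $\lambda(X\cdot\Theta X)^{\displaystyle\cdot}$ to the integrand gives the S-deformation
\begin{gather}
{\cal E}[X]=\int_1^\infty\Bigl(f\Bigl|{\cal D}X+\frac{\lambda}{f}\Theta X\Bigr|^2+\lambda X\cdot{\cal R}[\Theta]X\Bigr)\frac{dr}{r}, \label{S}\\
{\cal R}[\Theta]=\dot\Theta+\Theta-\frac{\lambda}{f}\Theta^2+\frac12\{V,1-\Theta\},
\end{gather}
where braces denote the anticommutator.

To choose $\Theta$, write $V=C-2P$ with
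\begin{equation}
C={\rm diag}(2\tau-\nu,\,n),\qquad P=\hat\tau-\omega\omega^{\rm T},\qquad \hat\tau={\rm diag}(\tau,0).
\end{equation}
From (\ref{bg}) we find $\dot{\hat\tau}=\hat\tau(1-C+\hat\tau)$ and $2\dot\omega=(1-C+2\hat\tau-|\omega|^2)\omega$. Moreover, ${\rm tr}\,P=(\tau b-s)/a$ and $\det P=-\tau s/a$. Therefore
\begin{equation}
\dot P+\frac12\{C,P\}=P+P^2,\qquad aP^2-(\tau b-s)P=\tau s . \label{P}
\end{equation}
Take $\Theta_*=1-M^{-1}$, where $M=1+hP$ and $h(r)$ is a function. The first identity in (\ref{P}) gives
\begin{equation}
M{\cal R}[\Theta_*]M=C+(\dot h+2h-2)P-h\Bigl(1+\frac{\lambda-f}{f}h\Bigr)P^2 .
\end{equation}
Now assume (\ref{ext}) and choose $h=2f/\dot f$. Since $\ddot f=2\dot f+s-\tau b$, the coefficients of $P$ and $P^2$ become $h(\tau b-s)/\dot f$ and $-ha/\dot f$. The second identity in (\ref{P}) then removes all dependence on $\ell$:
\begin{equation}
M{\cal R}[\Theta_*]M=C-\Upsilon,\qquad
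\Upsilon=\frac{2f\tau s}{\dot f^{\,2}}=\frac{4nNQ^2fT'}{r^nf'^2T^2}. \label{key}
\end{equation}

We must check that $M$ is invertible. We have
\begin{equation}
a\det M=2m+(1+h\tau)\Delta,\qquad \Delta=b-hs .
\end{equation}
At the horizon $h=0$, so $\Delta>0$. At a zero of $\Delta$, Eq.~(\ref{bg}) gives
\begin{equation}
\dot\Delta=s\Bigl[\frac{2(1-f)}{\dot f}+h(n+1-\Upsilon)\Bigr].
\end{equation}
This is positive if $\Upsilon\leq n$. In that case $\Delta$ has no first zero, and $\det M>0$ everywhere.

In summary, a black hole satisfying (\ref{ext}) is stable under all perturbations if
\begin{equation}
T'>0,\qquad T''\geq0,\qquad
\Upsilon\leq\min\Bigl\{n,\ \frac{r(2T'^2-TT'')}{TT'}\Bigr\}\qquad(r\geq r_H). \label{crit}
\end{equation}
No smallness of the couplings is needed here. We now turn to the individual cases.

\subsection{$Q=0$ case and Einstein case}

For $Q=0$ we have $\Upsilon=0$, so (\ref{crit}) coincides with the necessary conditions (\ref{eik}). For the Reissner-Nordstr\"om solution, (\ref{RN}) gives
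\begin{equation}
C=n,\qquad \Upsilon=\frac{4nqf}{(1-q)^2+4qf}\leq n . \label{URN}
\end{equation}
Thus (\ref{crit}) holds for every charge in every dimension. At $q=1$ the right hand side of (\ref{key}) vanishes identically. For this reason an arbitrarily weak Lovelock term can decide the stability of a near-extremal black hole.

\subsection{Small black holes with $c_j\geq0$}
\label{small}

We have $T=\sum_jj\epsilon_jr^{d_j}(1-f)^{j-1}$. At an extremal horizon $f=f'=0$, and (\ref{bg}) gives $Tf''=2\sum_j(n-j)d_j\epsilon_j$. Let $\langle\cdot\rangle$ be the average over $j\geq1$ with weights $\epsilon_j/(1+\epsilon)$, and put $J=\langle j\rangle$. Then
\begin{equation}
\frac{T''(1)}{1+\epsilon}=\langle jd_j(d_j-1)\rangle-\frac2J\langle(n-j)d_j\rangle\langle j(j-1)\rangle . \label{Tpp}
\end{equation}
We have $d_j(d_j-1)\leq(1-1/N)d_j^2$ and $n-j\geq d_j$. Since $d_j^2$ decreases with $j$, Chebyshev's sum inequality gives $\langle jd_j^2\rangle\leq J\langle d_j^2\rangle$. Therefore $T''(1)<0$ if
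\begin{equation}
(1-1/N)J^2-2\langle j(j-1)\rangle<0 . \label{J}
\end{equation}
For $J\geq2$, this follows from $\langle j(j-1)\rangle\geq J(J-1)$. For $J<2$, we use $j(j-1)\geq2(j-1)$ to bound the left side of (\ref{J}) by $(2-J)^2-J^2/N$. Since $J\geq(1+2\epsilon)/(1+\epsilon)$, this is negative when $1+2\epsilon>\sqrt N$.

By continuity, $T''(1)<0$ also for $q$ near $1$. Such black holes have a ghost or a tensor instability, which proves the second half of (C). The argument does not require the order $k$ to be maximal. As a check, for $D=5$ and $c_2=1/2$, Eq.~(\ref{Tpp}) vanishes at $|Q|=r_H^2=3$. This is the threshold found numerically in~\cite{T1}.

\subsection{Large black holes with $2\ell>D-3$}
\label{high}

From now on $\epsilon$ is small. Then $\tau$, $\nu$ and $2\tau-\nu$ are uniformly close to $N$, $N-1$ and $n$. So (\ref{eik}) holds strictly, and the tensor and vector sectors are stable.

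Let $-\Omega$ be the lower eigenvalue of $V$. For a scalar deformation $\Theta=\theta(r)<1$, we have
\begin{equation}
{\cal R}[\theta]\geq{\cal R}_0[\theta]\equiv\dot\theta+\theta-\frac{\lambda\theta^2}{f}-(1-\theta)\Omega . \label{R0}
\end{equation}
The characteristic equation of $V$ is $4m\tau/(\nu-\Omega)-2s/(n+\Omega)=a$. At $\epsilon=0$ it gives
\begin{equation}
\Omega+n=\frac{2N\gamma x}{1+\gamma x},\qquad m\gamma-\frac{nq}{\gamma}=\frac{(n+1)(1+q)}{2},\qquad\gamma>0 . \label{Om}
\end{equation}
This root is the lower eigenvalue because $-\Omega<n\leq V_{22}$. We have $\partial_q\gamma>0$ and $\partial_qf\leq0$. Hence, at $\epsilon=0$ and for fixed $\theta$, ${\cal R}_0$ is smallest at $q=1$. There $\gamma=n/(\ell-1)$, and
\begin{equation}
\Omega+1=-N+\frac{2N\beta x}{1-\beta g}\leq N,\qquad \beta=\frac{\ell}{\lambda}=\frac{n}{\ell+N}<1 . \label{Om1}
\end{equation}
For a constant $\xi$, substitution gives
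\begin{equation}
\lambda{\cal R}_0[\xi g/\lambda]=(\ell-\xi)\bigl[\ell+\xi-Nx-(\Omega+1)g\bigr].
\end{equation}

If $\ell>N/2$, we choose $\xi=N/2$. Then $\theta<1$, and at $\epsilon=0$ we have ${\cal R}\geq(\ell-N/2)^2/\lambda$ for all $q$. This bound has a positive infimum over the integers $\ell>N/2$. Turning on the couplings changes $V$ and $\lambda\theta^2/f$ by $O(\epsilon)$, uniformly in $r$, $q$ and $\ell$; for the latter we only need the bound $f\geq f|_{q=1}=g^2(1+O(\epsilon))$. Thus all harmonics with $2\ell>D-3$ are stable once $\epsilon$ is below a constant depending only on $D$, whatever the signs of the couplings. For $D=5,6$ this covers every $\ell\geq2$.

\subsection{Large black holes with $2\ell\leq D-3$}
\label{low}

The finitely many harmonics $2\leq\ell\leq N/2$ remain. We fix one of them, set $q=1$, and expand (\ref{key}) to first order in the couplings.

At $\epsilon=0$ we have $na=2(\ell-1+nx)(\ell+ng)$ and
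\begin{equation}
P=-\frac sa+\frac{2Nx}{a}\begin{pmatrix}n+1&-\sqrt{mn}\\-\sqrt{mn}&0\end{pmatrix}.
\end{equation}
The eigenvectors are independent of $r$. The unit eigenvector for the larger eigenvalue is
\begin{equation}
u=\frac{\bigl(\sqrt{\ell+n},\,-\sqrt{\ell-1}\bigr)}{\sqrt{2\ell+N}},\qquad Vu=-\Omega u,\qquad \Theta_*u=\beta g\,u . \label{u}
\end{equation}
The eigenvalues of $M$ are $1/(1-\beta g)$ and $\ell/(\ell+ng)$. So $M$ remains invertible for small $\epsilon$, and $\Theta_*/g$ is regular. We define
\begin{equation}
\kappa=\frac{2\ell}{N}\in(0,1],\qquad \varpi=\Bigl(\frac xg\Bigr)^{\kappa},\qquad \rho=\frac{x\varpi}{(1-\beta g)^2}.
\end{equation}
At $\epsilon=0$, Eq.~(\ref{Om1}) gives
\begin{equation}
\frac{\dot\rho}{\rho}=1+\Omega-\frac{2\ell}{g},\qquad
\Bigl({\cal D}+\frac\lambda f\Theta_*\Bigr)\sqrt\rho\,u=0 . \label{zero}
\end{equation}

Since $C-\Upsilon$ vanishes at $\epsilon=0$, Eq.~(\ref{key}) implies
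\begin{equation}
u\cdot{\cal R}[\Theta_*]u=(1-\beta g)^2\sum_{j\geq2}\epsilon_jU_j+O(\epsilon^2), \label{first}
\end{equation}
where $U_j=\partial_{\epsilon_j}[u\cdot(C-\Upsilon)u]$ at $\epsilon=0$. Each $U_j$ is bounded, and smooth at the horizon. We use $g\in[0,1]$ as the coordinate, so that $r\partial_r=Nx\partial_g$, and define
\begin{equation}
\bar U_j=\lim_{\eta\to0^+}\frac{\int_0^1\varpi g^{2\eta}U_j\,dg}{\int_0^1\varpi g^{2\eta}\,dg}. \label{Ubar}
\end{equation}
For $\kappa<1$ this is the mean of $U_j$ with weight $\varpi$. For $\kappa=1$ it is the value of $U_j$ at the horizon. We now show that $\bar U_j>0$ for every $j\geq2$.

Put $\alpha=2(j-1)/N\in(0,1]$. On the unperturbed background, write
\begin{equation}
\Psi\equiv\psi^{j-1}=(1-g^2)^{j-1}x^\alpha=1-\alpha g-\Xi .
\end{equation}
Then $\Xi=O(g^2)$, and $\Xi\geq0$ because $x^\alpha\leq1-\alpha g$. Let $\delta$ denote $\partial_{\epsilon_j}$ at $\epsilon=0$. From (\ref{mass}) and the definitions,
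\begin{equation}
\delta Q^2=1-\alpha,\qquad \delta(\partial_\psi W)=j\Psi,\qquad \delta\tau=jNx\,\partial_g\Psi,
\end{equation}
\begin{equation}
\delta f=x\bigl[(1+g)\Psi-1-(1-\alpha)g\bigr].
\end{equation}
We insert these into the exact relations
\begin{equation}
\frac{\Upsilon}{n}=\frac{\tau Q^2}{N\,\partial_\psi W\,(\partial_g\sqrt f\,)^2},\qquad 2\tau-\nu=\tau+1-\frac{\dot\tau}{\tau}.
\end{equation}
Both variations are total derivatives: $-\delta\Upsilon=n\,\partial_gI_1$ and $\delta(2\tau-\nu)=\partial_gI_2$, with
\begin{align}
I_1&=j(1-x\Psi)-(1-\alpha)g+\frac{\delta f}{g}\nonumber\\
&=(j-1+\alpha)g+(j-1)\alpha gx+x\,\Xi\Bigl(j-1-\frac1g\Bigr),\\
I_2&=jN\bigl[x^2\partial_g\Xi-\alpha g(1+x)\bigr].
\end{align}
Thus $U_j=\partial_gI$, where
\begin{equation}
I=nI_1+\frac{\ell+n}{N(1+\kappa)}I_2=O(g).
\end{equation}

For $\kappa<1$, integration by parts gives $\int\varpi U_j\,dg=\kappa\int\varpi I/(gx)\,dg$. We integrate the term containing $\partial_g\Xi$ by parts once more, and all boundary terms vanish. For the terms without $\Xi$ we use the beta integrals $\int_0^1\varpi\,dg=\kappa\int_0^1(\varpi/x)\,dg$. The result is
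\begin{equation}
\int_0^1\varpi U_j\,dg=\Gamma_j\int_0^1\varpi\,dg
+\kappa\int_0^1\varpi\,\Xi\Bigl[\frac{n(j-1)}{g}+\frac{j(\ell+n)-n}{g^2}\Bigr]dg ,
\end{equation}
where
\begin{equation}
\Gamma_j=\alpha\Bigl[\frac{nd_j}{2}+\ell(n\alpha-j)\Bigr].
\end{equation}
For $\kappa=1$, evaluating $\partial_gI$ at $g=0$ gives
\begin{equation}
\bar U_j=\Gamma_j+[\,j(\ell+n)-n\,]\lim_{g\to0}\frac{\Xi}{g^2}.
\end{equation}
Now $\Xi\geq0$, $d_j\geq0$ and $n\alpha>2(j-1)\geq j$. In both cases we conclude that
\begin{equation}
\bar U_j\geq\Gamma_j>0 . \label{pos}
\end{equation}

\subsection{$c_p>0$ case}

We first show that, for each of the remaining harmonics, it is enough to treat $q=1$. The trace and determinant of $(V-n)/x$ are regular. Its eigenvalues are separated, since
\begin{equation}
\frac{V_{22}-V_{11}}{x}=\frac{2(\tau b+s)}{ax}+O(\epsilon)
\end{equation}
is bounded below by a positive constant. So $(\Omega+n)/x$ is regular. By (\ref{Om}), its $q$ derivative is strictly positive at $\epsilon=0$ on the compact set $1/r,q\in[0,1]$. It therefore stays positive for small $\epsilon$. Since $f$ decreases with $q$, a function $\theta<1$ with ${\cal R}_0[\theta]\geq0$ at $q=1$ works for all $q$.

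At $q=1$, put $\theta_*=u\cdot\Theta_*u$. In an orthonormal basis containing $u$, the off-diagonal entries of $\Theta_*/g$ and $(V-n)/x$ are $O(\epsilon)$. The separation of the eigenvalues then gives $u\cdot Vu=-\Omega+O(\epsilon^2)$. Hence
\begin{equation}
{\cal R}_0[\theta_*]=u\cdot{\cal R}[\Theta_*]u+O(\epsilon^2).
\end{equation}
We correct $\theta_*$ as follows:
\begin{equation}
\theta=\theta_*+\sum_{j\geq2}\epsilon_j\vartheta_j,\qquad
\vartheta_j=\frac{1}{N\rho}\int_g^1\varpi\,(U_j-\bar U_j)\,dg .
\end{equation}
Each $\vartheta_j/g$ is bounded. At infinity, the integral is $O(x^{1+\kappa})$, which is the size of $\rho$. At the horizon, for $\kappa<1$, the integral over $[0,1]$ vanishes, so the integral over $[g,1]$ is $O(g^{1-\kappa})$. For $\kappa=1$ the integrand is bounded and $1/\rho=O(g)$.

It follows that $\theta=\beta g+O(\epsilon g)<1$. By (\ref{zero}), the correction changes ${\cal R}_0$ by
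\begin{equation}
\sum_{j\geq2}\epsilon_j\frac{(\rho\vartheta_j)^{\displaystyle\cdot}}{\rho}+O(\epsilon^2)
=-(1-\beta g)^2\sum_{j\geq2}\epsilon_j(U_j-\bar U_j)+O(\epsilon^2).
\end{equation}
Adding (\ref{first}), we obtain
\begin{equation}
{\cal R}_0[\theta]=(1-\beta g)^2\sum_{j\geq2}\epsilon_j\bar U_j+O(\epsilon^2), \label{final}
\end{equation}
uniformly in $r$, with constants depending only on $D$.

If all $c_j\geq0$, then (\ref{pos}) makes (\ref{final}) positive for $0<\epsilon\leq\epsilon_0(D)$. If only $c_p>0$ is assumed, then $\epsilon_j/\epsilon_p\to0$ for $j>p$ as $r_H\to\infty$, so (\ref{final}) is positive for large $r_H$. Together with Sections~\ref{small} and \ref{high}, this proves (A) and (C).

\subsection{$c_p<0$ case}

At $q=1$, we take the trial function $X=\sqrt\rho\,g^{\epsilon}u$. The integral $\int(g^2|\dot X|^2+|X|^2)\,dr/r$ is finite, and both sides of (\ref{S}) are continuous in the norm it defines. Cutting $X$ off smoothly on the scales $g\sim\varepsilon$ and $x\sim\varepsilon$ approximates it in this norm as $\varepsilon\to0$. So (\ref{S}) applies to $X$.

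Take $\Theta=\Theta_*$. By (\ref{zero}), ${\cal D}X+\lambda\Theta_*X/f$ is $O(\epsilon/g)|X|$. The square in (\ref{S}) therefore contributes $O(\epsilon^2)|X|^2$. With (\ref{first}), this gives
\begin{equation}
{\cal E}[X]=\frac{\lambda}{N}\int_0^1\varpi g^{2\epsilon}\Bigl[\sum_{j\geq2}\epsilon_jU_j+O(\epsilon^2)\Bigr]dg .
\end{equation}
As $r_H\to\infty$, the definition (\ref{Ubar}) yields
\begin{equation}
{\cal E}[X]=\frac{\lambda}{N}\,\epsilon_p\bigl[\bar U_p+o(1)\bigr]\int_0^1\varpi g^{2\epsilon}dg .
\end{equation}
By (\ref{pos}), this is negative for all large $r_H$ when $c_p<0$.

A compactly supported approximation to $X$ then also has negative energy. On its support the coefficients of ${\cal E}$ are continuous in $q$, so the energy stays negative for $q$ slightly below $1$. Each scalar harmonic $2\leq\ell\leq(D-3)/2$ thus has a growing mode. All other harmonics are stable by Section~\ref{high}. This proves (B).

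\section{Conclusion}
\label{s5}

We have determined when a Lovelock-Maxwell theory has a critical size above which all its static, spherical, asymptotically flat black holes are mode stable. This happens if and only if $D\leq6$ or the leading higher-curvature coupling is positive. For nonnegative couplings, statement (C) shows that the critical radius equals $\max_jc_j^{1/(2j-2)}$ up to factors depending only on $D$. The picture found in~\cite{TS1}, of unstable small black holes and stable large ones, therefore extends to every order and dimension once all charges and all types of perturbation are included.

For a negative leading coupling in $D\geq7$, the picture fails. The instability occurs at arbitrarily weak curvature and only in finitely many harmonics, so the conditions (\ref{eik}) cannot detect it. It is confined to the neighborhood of extremality: by (\ref{URN}), the condition (\ref{crit}) holds for all $q\leq q_0<1$ once $r_H$ is large enough. The role of the sign agrees with the large $D$ analysis of the Gauss-Bonnet term in~\cite{ChenLi}, and our result shows that the effect begins exactly at $D=7$.

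The sign has a simple meaning. At extremality, (\ref{mass}) gives $\mu-2|Q|=\sum_{j\geq2}\epsilon_j+O(\epsilon^2)$. Hence, in $D\geq7$, large extremal Lovelock black holes are unstable precisely when the correction lowers their mass at fixed charge. This is the sign favored by the weak gravity conjecture~\cite{KMP}. It suggests that the growing modes begin a splitting into smaller black holes, but we have not shown this.

Several problems remain. We have not computed $\epsilon_0$. For $Q\neq0$ there is a gap between the necessary conditions (\ref{eik}) and the sufficient condition (\ref{crit}), so the exact critical radius is not determined. Our results concern linear modes, and the nonlinear end point of the instability is unknown.

\end{document}
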